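# A semisimple mod $p$ Shimura correspondence for the metaplectic covers of $SL_2(\mathbb Q_p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge5$ and let $\widetilde G$ be a metaplectic cover of $SL_2(\mathbb Q_p)$ of any degree. We classify the irreducible admissible genuine mod $p$ representations of $\widetilde G$ and show that their blocks are the points of a projective curve. This curve is a contraction of the Emerton–Gee curve of semisimple Langlands parameters for the dual group of $\widetilde G$. The contraction is the only map from parameters to blocks which is compatible with the reduction of the tame principal series. Outside at most two components, it is also compatible with the reduction of the principal series of conductor $p^2$, in all weights and all slopes.

## Introduction

Let $p\ge5$ be a prime, let $n\ge2$ divide $p-1$, and let $\widetilde G$ be the $n$-fold metaplectic cover of $SL_2(\mathbb Q_p)$. Set $k=\overline{\mathbb F}_p$. The dual group of $\widetilde G$ is $SL_2$ for even $n$ and $PGL_2$ for odd $n$. In characteristic $0$, the local Shimura correspondence attaches to a genuine principal series a Langlands parameter with values in this group, cf. [We, GG].

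The problem of finding a semisimple mod $p$ Shimura correspondence was raised by Witthaus for the double cover of $GL_2(\mathbb Q_p)$, and its formulation was left open [W1, Introduction]. The earlier results known to us concern double covers. Peskin [Pe] and Koziol–Peskin [KP] classified the irreducible admissible representations up to the supersingular ones. For $GL_2(\mathbb Q_p)$, Witthaus obtained the full classification, the extensions between principal series, and the reductions of the unramified principal series of weight at most $p-1$ [W1]. He also attached four-dimensional Galois representations to supersingular representations by means of Colmez's functor [W2]. These are not parameters for the dual group.

Here we construct the correspondence for $\widetilde G$, for every $n$. Fix a central character $\zeta$. The semisimple mod $p$ parameters form a chain $X_\zeta$ of projective lines. Only certain lines, which we call *relevant*, carry parameters of genuine principal series. Contracting the others gives a morphism
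$$c_\zeta:X_\zeta\longrightarrow\widetilde X_\zeta .$$
Our main result is the following (cf. 1.3.4 and 1.4.2).

**Theorem.** *The points of $\widetilde X_\zeta$ parametrize the blocks of irreducible admissible genuine $k$-representations of $\widetilde G$ with central character $\zeta$.*

*Let $V$ be a locally algebraic genuine principal series with central character $\zeta$, and let $\rho$ be a de Rham parameter of $V$. Assume one of the following:*

1. *$V$ is smooth and tamely ramified;*
2. *$V$ has conductor $p^2$ and arbitrary weight, and $\bar\rho$ does not lie on a relevant component whose reducible points are scalar on inertia.*

*Then the universal unitary completion of $V$ is nonzero and admissible, and its reduction has finite length and lies in the block $c_\zeta(\bar\rho)$. No other map from $X_\zeta(k)$ to the set of blocks has this property, even in case 1 alone.*

As a consequence, and in contrast with $GL_2(\mathbb Q_p)$, a supersingular representation has a whole curve of mod $p$ parameters, cf. 1.4.3. The condition in case 2 excludes at most two components. We do not prove compatibility there, nor for the remaining types and weights, and we do not construct a correspondence between Banach representations.

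The blocks are parametrized through a morphism from a scheme of Satake parameters, as was done for $GL_2(\mathbb Q_p)$ by Pépin–Schmidt [PS]. We use coefficient systems as in [Pa1, Vi2], the decomposition of a supersingular representation into two halves as in [Pa2], and the graded Iwasawa algebra as in [BHHMS]. Case 2 rests on a multiplication formula of Gauss type for the pivots of an intertwining operator. We compute these pivots from their zeros at classical weights. That method comes from the ghost series of Bergdall–Pollack [BP] and the corank estimates of Liu–Truong–Xiao–Zhao [LTXZ], and our normalization of the matrix is that of [LWX].

## 1. Genuine representations modulo $p$: semisimple Shimura correspondence

We let $E/\mathbb Q_p$ be a finite extension, enlarged when necessary, with integers $\mathcal O$ and valuation $v(p)=1$. Reduction means $\otimes_{\mathcal O}k$, followed by semisimplification for Galois representations. Class field theory sends $p$ to a geometric Frobenius. The cyclotomic character is $\varepsilon(a)=a|a|$, of Hodge–Tate weight $1$. We write $\omega$ for its reduction and for the Teichmüller lift of the latter, and $\operatorname{unr}(z)$ for the unramified character sending $p$ to $z$. Compact induction is denoted by $\operatorname{ind}$. Put
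$$m=n/\gcd(n,2),\qquad \ell=2m/n\in\{1,2\}.$$

### 1.1 The covering group and its principal series

**1.1.1.** Let $(\cdot,\cdot)$ be the $n$-th Hilbert symbol, or a power of it with exponent prime to $n$, and let $\widetilde G$ be the associated extension of $SL_2(\mathbb Q_p)$ by $\mu_n$ [Mo]. A representation is *genuine* if $\mu_n$ acts through its inclusion in $\mathbb Z_p^\times$. All representations of $\widetilde G$ will be genuine.

Let $x(a),y(a)$ be the canonical lifts of the upper and lower unipotent matrices. Put $s(a)=x(a)y(-a^{-1})x(a)$ and $h(a)=s(a)s(-1)$, so that $h(a)h(a')=(a,a')h(aa')$. The character $\theta(u)=(u,p)$ of $\mathbb Z_p^\times$ has order $n$.

Conjugation by $GL_2(\mathbb Q_p)$ lifts to $\widetilde G$; let $\tau$ be conjugation by $\operatorname{diag}(p,1)$. Let $K$ be the unique lift of $SL_2(\mathbb Z_p)$, let $I^{(1)}\subset K$ be the upper pro-$p$ Iwahori subgroup, and put $\widetilde I=\mu_nh(\mathbb Z_p^\times)I^{(1)}$. We number the vertices of the standard apartment of the tree so that $K_j=\tau^j(K)$ fixes $j$. Then $\widetilde I$ is the stabilizer of the edge $[-1,0]$, and the diagonal torus lifts to $K_j$ by $u\mapsto\theta(u)^{-j}h(u)$.

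Put $K'=K_{-1}$, $h'(u)=\theta(u)h(u)$, $s=s(1)$, $s'=s(-p^{-1})$ and $t=ss'$. Then $t$ lifts $\operatorname{diag}(p,p^{-1})$, and
$$h(u)t=\theta(u)^2t\,h(u),\qquad sts^{-1}=\theta(-1)t^{-1}.$$
Fix $\mathsf g$ with $\mathsf g^2=\theta(-1)^m$, taking $\mathsf g=1$ if $n$ is odd.

**1.1.2.** The group $H$ generated by $\mu_n$, $h(\mathbb Z_p^\times)$ and $t^m$ is maximal abelian in the cover of the torus. A genuine character of $H$ is a pair $(\chi,\lambda)$, where $\chi$ is a character of $\mathbb Z_p^\times$ and $\lambda$ is the value at $t^m$. Up to conjugation by $t$, it is determined by the character $\xi$ of $\mathbb Q_p^\times$ with
$$\xi|_{\mathbb Z_p^\times}=\chi^m,\qquad \xi(p)=\lambda/\mathsf g .$$
The characters $\xi$ so obtained are those trivial on $\mu_m$. Conjugation by $s$ sends $\xi$ to $\xi^{-1}$.

Over $E$ we assume $\chi(u)=\psi(u)u^r$, with $\psi$ of finite order and *weight* $r\ge0$. The *conductor* of $\xi$ is that of $\psi$. We call $\xi$ *tame* if $r=0$ and $\psi(1+p)=1$. Over $k$ every $\xi$ is tame.

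Let $V(\xi)$ be the locally algebraic induction of $(\chi,\lambda)$ from $y(\mathbb Q_p)H$. It is the tensor product of a smooth principal series with $\operatorname{Sym}^r$. We identify its central character with the sign $\zeta=\chi(-1)$.

**1.1.3.** If $\xi$ is tame, let $\mathcal A$ be the space of constant functions on $\mathbb Z_p$. If $\xi$ has conductor $p^2$, let $\mathcal A$ be the space of functions which are polynomial of degree $\le r$ on each class modulo $p$.

For $\phi\in\mathcal A$, let $F_j(\phi)\in V(\xi)$ be supported on $y(\mathbb Q_p)Hx(p^j\mathbb Z_p)$, with value $\phi(z)$ at $x(p^jz)$. Then $F_0(\mathcal A)$ is $\widetilde I$-stable, $t^mF_j=\lambda F_{j+2m}$, and
$$\lambda F_0(\phi)=\sum_{i\bmod p^{2m}}x(i)t^mF_0\big(\phi(p^{2m}z-i)\big).$$
The right hand side defines an endomorphism $\mathsf U$ of $\mathcal G=\operatorname{ind}_{\widetilde I}^{\widetilde G}F_0(\mathcal A)$.

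**1.1.4. Lemma.** *The sequence $0\to\mathcal G\xrightarrow{\mathsf U-\lambda}\mathcal G\to V(\xi)\to0$ is exact.*

*Proof.* Regard $\mathcal G$ as a sum over the edges of the tree, each oriented towards its even vertex. The operator $\mathsf U$ replaces an edge by its descendants at distance $2m$. High powers of $\mathsf U$ move any finite support off itself, so $\mathsf U-\lambda$ is injective.

For $i_0\ge1$, consider the edges pointing away from $0$ whose head is at distance $2i$, with $i_0\le i<i_0+m$. Modulo $\mathsf U-\lambda$, a given element of $\mathcal G$ is supported on these edges when $i_0$ is large. The supports of the corresponding spaces $gF_0(\mathcal A)$ partition $\widetilde G=\coprod_{i\bmod m}y(\mathbb Q_p)Ht^{-i}K$. This gives exactness in the middle. The partitions become arbitrarily fine, which gives surjectivity. ∎

### 1.2 Genuine mod $p$ Satake parameters and blocks

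**1.2.1.** On $I^{(1)}$-invariants we have the idempotents $e_\chi$ for the action of $\mathbb F_p^\times$ through $h$, and the operators
$$T=\sum_{i\bmod p}x(i)s,\qquad T'=\sum_{i\bmod p}y(pi)s',\qquad U=TT'=\sum_{i\bmod p^2}x(i)t.$$
Put $e=e_1$ and $e'=e_{\theta^{-1}}$. Since $n\ge2$, we have $ee'=0$. The usual relations in $K$ and $K'$ read
$$Te_\chi=e_{\chi^{-1}}T,\qquad T^2=p\,h(-1)+(p-1)eT,$$
$$T'e_\chi=e_{\chi^{-1}\theta^{-2}}T',\qquad T'^2=p\,h'(-1)+(p-1)e'T'.$$
Let $\mathcal H$ be the algebra with these generators and relations, over $R=k$, $\mathcal O$ or $E$.

For tame $\xi$, the *standard module* $M(\xi)$ has basis $v_0,\dots,v_{2m-1}$, where
$$e_\chi v_0=v_0,\qquad v_{2i+1}=T'v_{2i},\qquad v_{2i+2}=Tv_{2i+1},\qquad v_{2m}=\lambda v_0 .$$
It is the universal module generated by a vector of character $\chi$ on which $U^m=\lambda$.

**1.2.2.** Let $\mathcal H_K$ be the finite Hecke algebra generated by $T$ and the $e_\chi$. The module $R[K/I^{(1)}]$ is projective over $\mathcal H_K$ and contains it as a direct summand. Indeed, over $k$ the algebra $e\mathcal H_K$ is semisimple. On the complementary part $\ker T=\operatorname{im}T$, as the intertwining operators between opposite principal series of $SL_2(\mathbb F_p)$ have ranks adding up to $p+1$. Moreover $\mathcal H_K$ is self-injective. The assertion over $\mathcal O$ follows by lifting.

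Thus an $\mathcal H$-module $M$ defines a coefficient system on the tree with split injective transition maps. Its value on $[-1,0]$ is $M$, its value at $0$ is $R[K/I^{(1)}]\otimes_{\mathcal H_K}M$, and similarly at $-1$. Let $\mathsf P(M)$ be its $H_0$.

The functor $\mathsf P$ is exact, commutes with base change, preserves $\mathcal O$-freeness, and is left adjoint to $(\cdot)^{I^{(1)}}$. By 1.1.4 and the universal properties, $\mathsf P(M(\xi))=V(\xi)$.

In the rest of this subsection $R=k$.

**1.2.3. Lemma.** *The finite-dimensional simple $\mathcal H$-modules are the $M(\xi)$ and $p+1$ modules of dimension one.*

*Proof.* In a nonzero quotient of $M(\xi)$ no $v_i$ vanishes. The $m$ even vectors have distinct characters, and so do the $m$ odd ones. In a proper nonzero quotient, an even vector would therefore be proportional to an odd one. It would lie in the images of $T$ and $T'$ and be killed by neither. This contradicts $T^2=-eT$, $T'^2=-e'T'$ and $ee'=0$. So $M(\xi)$ is simple, and every simple module on which $U$ is not nilpotent is standard.

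If $U$ is nilpotent, apply $T$ and $T'$ alternately to an eigenvector of $\mathbb F_p^\times$, starting if possible with an operator that does not kill it. The last nonzero vector spans a submodule. On such a line $T\in\{0,-e\}$ and $T'\in\{0,-e'\}$, which leaves $p+1$ possibilities. ∎

We call the one-dimensional modules *supersingular*.

**1.2.4.** For a character $\nu$ of $\mathbb F_p^\times/\mu_m$, put $e(\nu)=\sum_{\chi^m=\nu}e_\chi$. With $S=(TT')^{m-1}T$ and $S'=(T'T)^{m-1}T'$, define
$$z_\nu=e(\nu)(TS'+eS'+e'S)+e(\nu^{-1})S'T .$$
We have $eS'=S'e$, $e'S=Se'$ and $Te'T=T'eT'=0$. Also $e(\nu)e=e(\nu)e'=0$ unless $\nu^2=1$. These identities give
$$Tz_\nu=z_\nu T=e(\nu)U^mT,\qquad T'z_\nu=z_\nu T'=e(\nu^{-1})T'U^m,$$
so $z_\nu$ is central.

Let $\mathcal S$ be the spectrum of the algebra generated by the $z_\nu$ and the $e(\nu)+e(\nu^{-1})$. It has one connected component for each set $\{\nu,\nu^{-1}\}$. This component is the $z_\nu$-line if $\nu^2=1$, and the pair of lines $z_\nu z_{\nu^{-1}}=0$ otherwise.

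A simple module defines a point of $\mathcal S$, its *Satake parameter*. For $M(\xi)$ this is the point $z_\nu=\lambda$, where $\nu=\chi^m$. For a supersingular module of character $\chi$, it is the origin of the component of $\chi^m$.

**1.2.5. Proposition.** *Let $M$ be a finite-dimensional simple module and $\pi=\mathsf P(M)$. Then $\pi^{I^{(1)}}=M$. Moreover:*

* *If $M=M(\xi)$, then $H^1(I^{(1)},\pi)$ is an extension of $M(\xi^*)$ by $M(\xi)$, where $\xi^*=\xi^{-1}\omega^{-2m}$.*
* *If $M$ is supersingular, all constituents of $H^1(I^{(1)},\pi)$ have the Satake parameter of $M$.*

*Proof.* 1. *The standard case.* There are $2m$ double cosets in $y(\mathbb Q_p)H\backslash\widetilde G/I^{(1)}$. Each stabilizer is a triangular subgroup of $I^{(1)}$, and has a two-dimensional $H^1$. By Shapiro's lemma, $H^0(I^{(1)},\pi)$ and $H^1(I^{(1)},\pi)$ have dimensions $2m$ and $4m$. This proves the first claim.

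Induce a self-extension of $(\chi,\lambda)$ which is nonsplit on $h(1+p\mathbb Z_p)$. The vector $F_0(1)$ has no invariant lift, so the connecting map embeds $M(\xi)$ in $H^1$.

Evaluation at $s$, followed by restriction, gives a surjection
$$H^1(I^{(1)},\pi)\longrightarrow\operatorname{Hom}(x(\mathbb Z_p),k)\otimes(\chi^{-1},\mathsf g^2\lambda^{-1}).$$
It kills this copy of $M(\xi)$, as the self-extension is trivial on $x(\mathbb Z_p)$. It commutes with $h(u)$ and $U^m$, since the corresponding morphism of $\delta$-functors does so in degree $0$. On the Hom space, $h(u)$ acts by $\omega(u)^{-2}$, while $U^m$, which is conjugation followed by transfer, acts by $1$. Hence $H^1/M(\xi)$ contains $M(\xi^*)$, and equals it by dimension.

2. *The supersingular case.* The two vertex spaces are Serre weights, not both of dimension one since $ee'=0$. Cutting the tree at $[-1,0]$ gives $\pi=\pi^+\oplus_M\pi^-$, with $I^{(1)}$-stable $\pi^\pm$.

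A Serre weight is spanned by any $p$ of its $p+1$ extremal lines. The group $x(\mathbb Z_p)$ is transitive on the edges at a given depth in the positive half-tree. Hence $\pi^+$ is an increasing union of cyclic $k[[x(\mathbb Z_p)]]$-modules of unbounded length. Writing $k[[x(\mathbb Z_p)]]=k[[\mathsf x]]$ and $k[[y(p\mathbb Z_p)]]=k[[\mathsf y]]$, and arguing likewise for $\pi^-$, we obtain
$$\pi^\vee\simeq k[[\mathsf x]]\times_kk[[\mathsf y]].$$

Let $\Delta$ be the group of automorphisms given by the matrices $\operatorname{diag}(\omega(u),1)$. They send $T,T'$ to $h(u)T,h'(u)T'$, and so preserve $M$. Thus $\Delta$ acts on $\pi$, trivially on $M$. Choose $\mathsf x,\mathsf y$ of $\Delta$-weights $\omega,\omega^{-1}$.

The $\mathsf x$-adic flag is the only $x(\mathbb Z_p)$-stable flag of $k[[\mathsf x]]$, so it is stable under the pro-$p$ group $I^{(1)}$. Comparing weights gives $\mathsf y\cdot\mathsf x^i\in\mathsf x^{i+p-2}k[[\mathsf x]]$, and symmetrically. Therefore $\pi^\vee=\Lambda/\mathfrak a$ is cyclic over $\Lambda=k[[I^{(1)}]]$, with graded module $k[\mathsf x,\mathsf y]/(\mathsf{xy})$. In particular $\pi^{I^{(1)}}=M$.

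The ring $\operatorname{gr}\Lambda$ is generated by $\mathsf x$ and $\mathsf y$, whose commutator is central [BHHMS, §5]. So the left ideal $\operatorname{gr}\mathfrak a$ is generated by $\mathsf{xy}$ and $\mathsf{yx}$, both of weight $1$. Consequently $H^1(I^{(1)},\pi)$ has dimension at most $2$, and $\mathbb F_p^\times$ acts on it by the character of $M$.

It remains to exclude that $n=2$ and $H^1$ is standard. The group $\Delta$ sends $U$ to $\theta(u)U$, so the spectrum of $U$ on $H^1$ would be stable under $-1$. But on a standard module this spectrum is $\{0,\lambda\}$. ∎

**1.2.6. Corollary.** *The functor $\mathsf P$ gives a bijection from finite-dimensional simple modules to irreducible admissible representations. The blocks, that is, the classes for the equivalence relation generated by $\operatorname{Ext}^1\ne0$, are the following:*

* *the sets $\{V(\xi),V(\xi^*)\}$;*
* *for each connected component of $\mathcal S$, the set of its supersingular representations.*

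*Proof.* The bijection follows from 1.2.5, since every nonzero smooth representation has nonzero $I^{(1)}$-invariants.

Consider an extension of $\mathsf P(M')$ by $\mathsf P(M)$, where the two belong to different sets of the list. The connecting map $M'\to H^1(I^{(1)},\mathsf P(M))$ vanishes by 1.2.5. The resulting extension of $M'$ by $M$ splits, because the Satake parameters differ. By adjunction the original extension splits.

Conversely, let $\xi^*$ correspond to $(\chi^*,\lambda^*)$. By 1.1.4, $\operatorname{Ext}^1(V(\xi^*),V(\xi))$ maps onto the kernel of $U^m-\lambda^*$ on $e_{\chi^*}H^1(I^{(1)},V(\xi))$, which is nonzero.

Finally, let $M=kv$ and $M'=kv'$ be supersingular of characters $\chi\ne1$ and $\chi^{-1}$. Setting $Tv'=v$, and leaving the rest of the action diagonal, gives a nonsplit extension. It remains nonsplit under $\mathsf P$. The same construction applies to $T'$ where $e'=0$. The characters of a component form one orbit under the two reflections, and $ee'=0$. So these extensions connect all the supersingular modules of the component. ∎

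### 1.3 Mod $p$ Langlands parameters for the dual group

**1.3.1.** By a *parameter* we mean a two-dimensional representation of $\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$, which has trivial determinant if $n$ is even and is taken up to twist if $n$ is odd. For a character $\eta$, let $\varphi_\eta$ be $\eta\oplus\eta^{-1}$ in the even case and $\eta\oplus1$ in the odd case.

Recall the Emerton–Gee curves for $GL_2$ [DEG, PS]. For $i,i'\in\mathbb Z/(p-1)$, let $C(i,i')$ be a projective line whose point $z\in k^\times$ is
$$\omega^i\operatorname{unr}(z)\oplus\omega^{i'}\operatorname{unr}(z^{-1}).$$
Its point $0$ is $\operatorname{ind}(\omega_2^q)\otimes\omega^{i'}$, where $q\equiv i-i'$ and $1\le q\le p-1$. This point is glued to $\infty\in C(i-1,i'+1)$. One then divides by the involution exchanging the two summands.

**1.3.2.** Fix $\zeta=(-1)^b$. Let $P_\zeta$ be the polygon of projective lines $C_j$, for $j\in\mathbb Z/(p-1)$ with $j\equiv m(b+1)\bmod\ell$, in which $0\in C_j$ is glued to $\infty\in C_{j-\ell}$. Let $X_\zeta$ be its quotient by $(j,z)\mapsto(-j,z^{-1})$. We keep the name $C_j$ for the image of this line.

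By 1.3.1, $X_\zeta(k)$ is the set of semisimple parameters over $k$, subject to $\det(-1)=-\zeta$ in the odd case. The point $z\in k^\times$ of $C_j$ is $\varphi_{\omega^j\operatorname{unr}(z)}$. We call $C_j$ *scalar* if $\omega^{2j/\ell}=1$, that is, if these points are scalar on inertia.

**1.3.3. Definition.** *The line $C_j$ is relevant if $j\equiv m(b+1)\bmod 2m$. Let $\widetilde P_\zeta$ be the polygon of the relevant lines, in which $0\in C_j$ is glued to $\infty\in C_{j-2m}$, and let $\widetilde X_\zeta$ be its quotient by the same involution. The morphism*
$$c_\zeta:X_\zeta\longrightarrow\widetilde X_\zeta$$
*is induced by contracting the $n-1$ lines between any two consecutive relevant ones.*

**1.3.4. Proposition.** *Let $\mathcal S_\zeta\subset\mathcal S$ be the part where $h(-1)=\zeta$. There is a morphism $L_\zeta:\mathcal S_\zeta\to\widetilde X_\zeta$ which sends the Satake parameter of $V(\xi)$ to $c_\zeta(\varphi_{\xi\omega^m})$. It induces a bijection from the blocks with central character $\zeta$ to $\widetilde X_\zeta(k)$.*

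*Proof.* For $\nu=\omega^i$, map the $z_\nu$-line to $C_{i+m}$ by $z=z_\nu/\mathsf g$. The origins of the lines of $\nu$ and $\nu^{-1}$ go to $0\in C_{i+m}$ and $0\in C_{m-i}$. The involution identifies the second point with $\infty\in C_{i-m}$, hence with the first. So the maps glue.

The origins of $\mathcal S_\zeta$ correspond bijectively to the orbits of nodes of $\widetilde P_\zeta$. The other fibres are the sets $\{\xi,\xi^*\}$, since $\xi^*\omega^m=(\xi\omega^m)^{-1}$. We conclude by 1.2.6. ∎

### 1.4 The semisimple mod $p$ Shimura correspondence

**1.4.1.** Let $\xi$ be $E$-valued of weight $r$, and put $\eta=\xi\varepsilon^m$. Choose $a$ with $a^\ell=\xi(p)$, and set
$$(\delta_1,\delta_2)=\begin{cases}(\eta,\eta^{-1})&n\text{ even},\\(\eta\operatorname{unr}(a^{-1}),\operatorname{unr}(a^{-1}))&n\text{ odd}.\end{cases}$$
Thus $\delta_1(p)=\delta_2(p)^{-1}=a$. Write $\delta_i(u)=\delta_i^{\rm sm}(u)u^{k_i}$ with $\delta_i^{\rm sm}$ smooth. Then $k_1-k_2=n(r+1)$.

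A *parameter of $V(\xi)$* is a de Rham representation $\rho$ with Hodge–Tate weights $k_1,k_2$ and semisimplified Weil–Deligne representation $\delta_1^{\rm sm}\oplus\delta_2^{\rm sm}$. This is the Shimura recipe: the normalized inducing character is pulled back by the power map, and the infinitesimal character is multiplied by $n$.

Recall that the universal unitary completion of $V(\xi)$ is the completion with respect to any finitely generated $\mathcal O[\widetilde G]$-submodule which spans it.

**1.4.2. Theorem.** *Let $\rho$ be a parameter of $V(\xi)$. Suppose either that $\xi$ is tame, or that $\xi$ has conductor $p^2$ and $\bar\rho$ lies on no relevant scalar component.*

*Then the universal unitary completion of $V(\xi)$ is nonzero and admissible. Its reduction has finite length, with all constituents in the block $c_\zeta(\bar\rho)$. The tame case determines the map $c_\zeta$ on $X_\zeta(k)$ uniquely.*

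**1.4.3. Corollary.** *Let $\pi$ be supersingular, in the block $B$. Let $\rho$ run through the parameters of the tame $V(\xi)$ whose reduction has $\pi$ as a constituent. Then $\bar\rho$ runs through the whole fibre $c_\zeta^{-1}(B)$, which is the image of a chain of $n-1$ projective lines.*

The rest of the paper proves 1.4.2 and 1.4.3. We first collect what is needed on the Galois side.

**1.4.4.** Write $\bar\chi=\omega^b$. Let $C[d]$ be the line of 1.3.1 on which inertia acts by $\bar\delta_1\omega^{-d}\oplus\bar\delta_2\omega^d$. It maps to $C_{m(b+1)-\ell d}$ by $z\mapsto z^\ell$, and this line is relevant exactly when $n\mid d$. Hence
$$C[nd+1],\dots,C[nd+n-1]\ \text{ are contracted to the supersingular block of }\nu=\omega^{m(b-2d)}.\tag{1}$$

Put $k_0=n(r+1)$. By weak admissibility, $0\le v(a)\le k_0$, and $\rho$ is absolutely irreducible unless $v(a)\in\{0,k_0\}$. In these two cases $\bar\rho$ is the point $\bar a$ of $C[0]$, respectively the point $\overline{a/p^{k_0}}$ of $C[k_0]$.

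**1.4.5.** We use two known results on $GL_2(\mathbb Q_p)$.

(a) *The $p$-adic correspondence* [BB, Be, Co, Em, Pa3]. If $\rho$ as in 1.4.1 is absolutely irreducible, there is a unitary Banach representation $\Pi(\rho)$, on which $p$ acts trivially, whose reduction has finite length and lies in the block of $\bar\rho$. It contains the locally algebraic representation attached to $\rho$. The constituents of the latter occur in the locally algebraic induction of $\delta_1\varepsilon^{-1}\otimes\delta_2$ from the lower Borel subgroup, and it equals this induction if $\delta_1^{\rm sm}/\delta_2^{\rm sm}$ is ramified.

(b) *A consequence of the Breuil–Mézard theorem* [Ki, Pa4, HT]. Let $\psi_1,\psi_2$ be characters of $\mathbb F_p^\times$. Suppose that a Serre weight of $\bar\rho$ occurs in the reduction of $\operatorname{Sym}^{k_1-k_2-1}\otimes\det^{k_2}\otimes\operatorname{Ind}(\psi_1\otimes\psi_2)$. Then $\bar\rho$ has a potentially semistable lift with weights $k_1,k_2$ and inertial type $\psi_1\oplus\psi_2$.

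On the pro-$p$ Iwahori invariants of a representation of $GL_2(\mathbb Q_p)$, put
$$U^+=\sum_{i=0}^{p-1}x(i)\operatorname{diag}(p,1),\qquad U^-=\sum_{i=0}^{p-1}\operatorname{diag}(p^{-1},1)y(i).$$

**1.4.6. Lemma.** *Let $v\ne0$ be a pro-$p$ Iwahori invariant vector in the reduction of $\Pi(\rho)$, of character $\bar\delta_1\omega^{-1-d}\otimes\bar\delta_2\omega^d$. Then $\bar\rho\in C[d]\cup C[d+1]$. Moreover, for $z\in k^\times$:*

* *If $U^+v=zv$, then $\bar\rho$ is the point $z$ of $C[d]$. If $U^+$ is nilpotent on $v$, then $\bar\rho\in C[d+1]$.*
* *If $U^-v=z^{-1}v$, then $\bar\rho$ is the point $z$ of $C[d+1]$. If $U^-$ is nilpotent on $v$, then $\bar\rho\in C[d]$.*

*Proof.* Take a simple quotient of the Hecke module generated by $v$. It is the module of invariants of an irreducible constituent [Vi1]. The first assertion and those on $U^+$ now restate the map from simple Hecke modules to the Emerton–Gee curve, cf. [Br] and [PS, §§1.4–1.5]. The matrix $\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$ conjugates $U^-$ to $U^+$, which gives the others. ∎

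### 1.5 The correspondence in the tame case

**1.5.1.** Let $\xi$ be tame. By 1.4.4 we may write $\lambda=\mu^{2m}$ with $0\le v(\mu)\le1$. The quadratic relations show that the vectors $\mu^{-i}v_i$ span an $\mathcal H$-lattice $M^\circ\subset M(\xi)$. Then $\mathsf P(M^\circ)$ is a finitely generated lattice in $V(\xi)$. Its reduction $\mathsf P(\overline{M^\circ})$ is nonzero, admissible and of finite length. We distinguish three cases.

1. *The case $v(\mu)=0$.* Here $\overline{M^\circ}=M(\bar\xi)$ and $\bar\rho=\varphi_{\bar\xi\omega^m}$, as required.

2. *The case $v(\mu)=1$.* Modulo the even vectors, $Uv_{2i+1}=\theta(-1)p^2v_{2i-1}$. So $U^m$ acts on the quotient by the unit $\mathsf g^2p^{2m}/\lambda$. Hence $\overline{M^\circ}=M(\bar\xi')$ with $\xi'=\xi^{-1}\operatorname{unr}(p^{2m})$. By 1.4.4, $\bar\rho=\varphi_{\bar\xi'\omega^m}$.

3. *The case $0<v(\mu)<1$.* Each basis vector spans a submodule of $\overline{M^\circ}$. Every supersingular module of the component of $\omega^{mb}$ occurs in this way. By (1), we must show that $\bar\rho\in C[1]\cup\dots\cup C[n-1]$.

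Write the locally algebraic representation of 1.4.5(a) as $\pi\otimes\operatorname{Sym}^{n-1}\otimes\det^{k_2}$. Choose a pro-$p$ Iwahori invariant vector $f\ne0$ in $\pi$, of character $\delta_1^{\rm sm}\otimes\delta_2^{\rm sm}$. With $X,Y$ the standard basis, put
$$f_d=p^{d/2}f\otimes X^{n-1-d}Y^d\qquad(0\le d\le n-1),$$
scaled so that the largest norm is $1$. The reductions $\bar f_d$ are pro-$p$ Iwahori invariant, and have the characters of 1.4.6.

On the invariants of $\pi$ tensored with $X^{n-1}$, the eigenvalues of $U^+$ have valuation $v(a)$ or $n-v(a)$. Both are positive, so $U^+$ is nilpotent on $\bar f_0$. Likewise $U^-$ is nilpotent on $\bar f_{n-1}$. Applying 1.4.6 to a nonzero $\bar f_d$ proves the claim.

**1.5.2.** For uniqueness and for 1.4.3, it remains to show that every point of $X_\zeta(k)$ lifts to a parameter of a tame $V(\xi)$.

For a point $z\in k^\times$ of a relevant line, lift the character. Any other point comes from some $\bar\rho\in C[d]$ with $1\le d\le n-1$, for a suitable $b$. Then $\bar\rho$ has a Serre weight in
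$$\operatorname{Ind}(\bar\delta_1\omega^{-1-d'}\otimes\bar\delta_2\omega^{d'}),$$
where $d'=d$, or $d'=d-1$ for the point $\infty$. These inductions, for $0\le d'\le n-1$, filter the reduction of $\operatorname{Sym}^{n-1}\otimes\det^{k_2}\otimes\operatorname{Ind}(\delta_1^{\rm sm}\otimes\delta_2^{\rm sm})$. So 1.4.5(b) provides the lift. An unramified twist, trivial modulo $p$, adjusts its determinant.

### 1.6 The intertwining operator in the wild case

The cover plays no role in this subsection. Let $\chi=\psi u^r$ have conductor $p^2$ and reduction $\omega^b$. Put $\varpi=\psi(1+p)-1$, and normalize $\operatorname{ord}$ by $\operatorname{ord}\varpi=1$. We write $c\approx c'$ if $c/c'$ is a unit with reduction $1$. Thus $\varpi^{p-1}\approx-p$.

**1.6.1.** Let $[z]$ be the Teichmüller representative of $z\in\mathbb Z_p$, and put $z_1=(z-[z])/p$. The space $\mathcal A$ has the basis
$$\phi_d=[z]^iz_1^N,\qquad d=Np+i,\quad0\le i<p,\quad0\le N\le r.$$
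Let $\mathcal A^\circ$ be the lattice spanned by the $\hat\phi_d=\varpi^{d/2+N}\phi_d$. The binomial formula gives
$$(1+\varpi)^z=\sum_{i<p}G_i[z]^i,\qquad G_i\approx\varpi^i/i!.\tag{2}$$

The group $\mathbf K=GL_2(\mathbb Z_p)$ acts by right translation on the functions of primitive row vectors which are homogeneous of weight $\chi$. Let $\iota\phi$ be the function with value $\phi(z)$ at $(1,z)$, and $\iota'\phi$ the function with value $\phi(z)$ at $(1,pz)$, both extended by zero. The spaces $\iota\mathcal A$ and $\iota'\mathcal A$ are stable under the upper and lower Iwahori subgroups $\mathbf I$ and $\mathbf I'$ respectively. The two actions are conjugate by $\operatorname{diag}(p,1)$.

The pro-$p$ radical of $\mathbf I$ preserves $\mathcal A^\circ$ and acts trivially on its reduction. To see this, let $\mathcal B_0$ be the $p$-adic completion of $\mathcal O[\varpi^{1/2}[z],\varpi^{p/2+1}z_1]$. It contains $\varpi^{1/2}z$, and $\varpi^{(p-1)/2}$ times any integral function of $z\bmod p$. Translation by $1$ changes $z_1$ by such a function, and changes $[z]$ by $1$ plus $p$ times such a function. Lower triangular elements fix $[z]$ and change $z_1$ by an element of $\varpi^{-1}\mathcal B_0$. By (2), their automorphy factor lies in $1+\varpi^{1/2}\mathcal B_0$.

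**1.6.2.** Expressing a function through its restrictions to the $p+1$ residue discs defines a $\mathbf K$-map
$$\Theta:\operatorname{ind}_{\mathbf I}^{\mathbf K}\iota\mathcal A\longrightarrow\operatorname{ind}_{\mathbf I'}^{\mathbf K}\iota'\mathcal A .$$
The lattices induced from $\mathcal A^\circ$ have reductions $\bigoplus A_d$ and $\bigoplus B_d$, where $A_d$ and $B_d$ are the principal series of $GL_2(\mathbb F_p)$ generated by $\iota\hat\phi_d$ and $\iota'\hat\phi_d$. We set $A_d=B_d=0$ unless $0\le d<(r+1)p$. For $a\in E^\times$, let
$$\mathcal R(a)\subset\bigoplus A_d\oplus\bigoplus B_d$$
be the reduction of the lattice of integral points of the graph of $\Theta/a$.

There are maps $\alpha:A_d\to B_d$ and $\beta:B_d\to A_d$, given by
$$\alpha(\iota\hat\phi_d)=\sum_{i\bmod p}x(i)\iota'\hat\phi_d,\qquad\beta(\iota'\hat\phi_d)=\sum_{i\bmod p}y(i)\iota\hat\phi_d.$$
Let $r_d\in[0,p-2]$ be congruent to $b-2d$ modulo $p-1$, and call $d$ *singular* if $r_d=0$.

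* If $d$ is not singular, the two constituents of $A_d$ and $B_d$ are $(d,+)=\operatorname{im}\alpha=\ker\beta\simeq\operatorname{Sym}^{r_d}\otimes\det^d$ and $(d,-)=\operatorname{im}\beta=\ker\alpha$.
* If $d$ is singular, they are direct summands $(d,+)=\operatorname{St}\otimes\det^d$ and $(d,-)=\det^d$. With $\mathsf s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, there is an isomorphism $\varsigma:A_d\to B_d$ sending $\iota\hat\phi_d$ to $\mathsf s\iota'\hat\phi_d$. The maps $\alpha,\beta$ vanish on $(d,-)$, and $\alpha=\beta^{-1}=(-1)^{d+1}\varsigma$ on $(d,+)$.

**1.6.3.** Let $b_d\in[0,p-2]$ be congruent to $b+1-2d$ modulo $p-1$, and define
$$\gamma_d=\gamma_d(\chi)=\prod_{\substack{1\le q\le d\\p\,\nmid\,q+b_d}}\frac{-\varpi}{q+b_d}.$$
Then $\operatorname{ord}\gamma_d=d-\lfloor(d+b_d)/p\rfloor$. Put $o_d=\operatorname{ord}\gamma_d-\frac12$ if $b_d=0$ and $p\nmid d$, and $o_d=\operatorname{ord}\gamma_d$ otherwise.

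It follows from these formulas that $o_d\le o_{d+1}$, with equality exactly when $d$ is singular and $d\not\equiv0,-1\bmod p$. By Wilson's theorem,
$$\gamma_{d+p}(\chi)\approx p\,\gamma_d(\chi u^{-2}).\tag{3}$$

**1.6.4. Proposition.** *Write $\mathcal R=\mathcal R(a)$.*

(a) *We have $A_d\subset\mathcal R$ if $\operatorname{ord}a<o_d$, and $B_d\subset\mathcal R$ if $\operatorname{ord}a>o_{d+1}$. If $d$ is not singular, then $\mathcal R$ contains $\ker\alpha\subset A_d$ when $\operatorname{ord}a<o_{d+1}$, and $\ker\beta\subset B_d$ when $\operatorname{ord}a>o_d$.*

(b) *Consider one of the following situations:*

* **(A)** *$J=\{d\}$, and either $o_d<\operatorname{ord}a<o_{d+1}$ or $o_d=\operatorname{ord}a=o_{d+1}$;*
* **(B)** *$J=\{D-1,D\}$, $\operatorname{ord}a=o_D$ and $b_D\ne0$.*

*Let $W$ be the sum of the $A_i$ for $i>\max J$ and the $B_i$ for $i<\min J$. Let $Z$ be the sum of $B_{\max J+1}$, if $\max J$ is singular, and of $A_{\min J-1}$, if $\min J$ is singular.*

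*Then $\mathcal R\subset W\oplus Z\oplus\bigoplus_{i\in J}(A_i\oplus B_i)$, and $\mathcal R$ projects onto $W$. The kernel maps isomorphically, modulo $Z$, onto a sum $\bigoplus_{i\in J}\mathcal R_i$ with $\mathcal R_i\subset A_i\oplus B_i$, as follows.*

*In case* (A), *$\mathcal R_d=\ker\alpha\oplus\ker\beta$ if $d$ is not singular. Otherwise $\mathcal R_d$ is either the graph of some $c\alpha+c'\varsigma$ with $c\ne0$, or the sum of an irreducible summand of $A_d$ and one of $B_d$.*

*In case* (B), *put $c=\overline{\gamma_D/a}$. Then $\mathcal R_D$ is the graph of $c\alpha+c'\varsigma$, and $\mathcal R_{D-1}$ is the graph of $c^{-1}\beta+c''\varsigma^{-1}$. The second term is present only in a singular degree.*

The proof is a Gaussian elimination, one Serre weight at a time.

**1.6.5.** Fix a Serre weight $\sigma$, and let $d_1<d_2<\cdots$ be the integers $d\ge0$ with $\sigma=(d,\pm)$. If they are singular, they form a progression of difference $p-1$. Otherwise the signs alternate, $d_{i+1}=d_i+r_{d_i}$, and $d_{i+2}=d_i+p-1$. In particular, at most three of them are less than $p$.

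Let $\mathbf e\in\mathbb Z_p[[\mathbf K]]$ be a primitive idempotent attached to $\sigma$. As a right $\mathbf I$-module, $\mathbf e\mathbb Z_p[[\mathbf K]]$ is the sum of the projective covers of one or two characters. Choose generators $\mu$ of these covers which are eigenvectors of the finite torus, and use the generators $\mu\mathsf s$ for $\mathbf I'$.

This identifies the $\mathbf e$-parts of both the source and the target of $\Theta$ with the span of the $\phi_{d_i}$, compatibly with the lattices. The maps $\alpha,\beta$ become scalars, and $\varsigma$ becomes $1$. Between any two eigenspaces of the finite torus, $\Theta$ has the form
$$\phi\longmapsto\int\chi(g_{11}+pg_{21}z)\,\phi\Big(\frac{g_{12}+pg_{22}z}{g_{11}+pg_{21}z}\Big)\,d\nu(g).\tag{4}$$
Here $\nu$ is a $\mathbb Z_p$-valued measure on $\{g\in\mathbf K:g_{11}\in\mathbb Z_p^\times\}$, which depends only on the chosen generators.

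For $|w|<1$, let $\chi_w$ be the character lifting $\omega^b$ with $\chi_w(\exp p)=1+w$. For $d_i,d_j<p$, put
$$n_{ij}(w)=\int\chi_w(g_{11})(g_{21}/g_{11})^{d_i}(g_{12}/g_{11})^{d_j}\,d\nu(g)\ \in\mathbb Z_p[[w]].$$
The *pivots* of a matrix are the quotients of its successive leading principal minors.

**1.6.6. Lemma.** *Let $w\approx\varpi$. The matrix $(\varpi^{d_i}n_{ij}(w)/d_i!)$ has nonzero leading principal minors, and its pivots $t(d,\pm)$ are as follows.*

*If $d$ is not singular, then*
$$t(d,+)\approx\gamma_d\,\alpha,\qquad t(d,-)\approx\gamma_{d+1}\,\beta^{-1},$$
*where, in the first formula only, a value $b_d=0$ is to be replaced by $p-1$.*

*If $d$ is singular, then $t(d,+)\approx-\varpi^d/d!$. Moreover $t(d,-)\approx-d\varpi^d/(d+1)!$ for $0<d<p-1$, while $t(0,-)\approx\varpi$ and $t(p-1,-)\approx\varpi^{p-2}$.*

*Proof.* 1. *Interpolation.* Let $m_{ij}(w)$ be the Taylor coefficient of $z^{d_i}$ in (4), for $\chi=\chi_w$ and $\phi=z^{d_j}$. Put $\mathsf l=\log(1+w)$. As $d_i<p$, expanding $\chi_w(1+pcz)=\exp(\mathsf l\log(1+pcz)/p)$ gives
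$$m_{ij}\in\frac{\mathsf l^{d_i}}{d_i!}\,n_{ij}+\sum_{q=1}^{d_i}p^q\,\mathsf l^{d_i-q}\,\mathbb Z_p[[w]].\tag{5}$$
Let $\Delta_i$ be the $i$-th leading principal minor of $(m_{ij})$. For $\kappa\in\mathbb Z$, put $w_\kappa=\exp(p\kappa)-1$, so that $w_\kappa-w_{\kappa'}\approx p(\kappa-\kappa')$.

Suppose that $\Delta_i$ is divisible by a product $Q$ of factors $w-w_\kappa$, of degree $d_1+\dots+d_i+\epsilon$ with $\epsilon\in\{0,1\}$. On the circle $v(w)=1/4$, formula (5) gives $|\Delta_i/Q|\le|w|^{-1}$. So the $q$-th coefficient of $\Delta_i/Q\in\mathbb Q_p[[w]]$ has valuation at least $-\lfloor(q+1)/4\rfloor$. Hence $\Delta_i/Q$ has the same reduction as a constant $c\in\mathbb Z_p$ on the whole disc $v(w)\ge2/5$.

If $c$ is a unit, then (5) on the circle $v(w)=2/5$ shows that the $i$-th minor of $(n_{ij}/d_i!)$ is congruent to $cw^\epsilon$ modulo $(p,w^{\epsilon+1})$. The minor in the statement is then $\approx c\,\varpi^{\deg Q}$. It therefore suffices to find $Q$ and to compute $c$ at one point $w_\kappa$.

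2. *The zeros.* Let $\kappa\ge0$ be congruent to $b$ modulo $p-1$, so that $\chi_{w_\kappa}=u^\kappa$. For $d\le\kappa$, the function
$$\iota(z^d)+\mathsf s\,\iota'\big((pz)^{\kappa-d}\big)$$
is a monomial in $\operatorname{Sym}^\kappa$. Hence, on the columns with $d_j\le\kappa$,
$$\big(m_{ij}(w_\kappa)+p^{d_i}\mathbf 1_{d_i+d_j=\kappa}\big)\ \text{ has rank at most }[\operatorname{Sym}^\kappa:\sigma].\tag{6}$$
In particular, $\Delta_i$ vanishes at $w_\kappa$ to order at least
$$\#\{j\le i:d_i+d_j<\kappa\}-[\operatorname{Sym}^\kappa:\sigma].\tag{7}$$

To compute the multiplicity, filter $\operatorname{Sym}^\kappa$ by the powers of $X^pY-XY^p$ [Gl]. Put $\kappa'=\kappa-(p+1)d$. The $d$-th layer is $0$ if $\kappa'<0$, is $\operatorname{Sym}^{\kappa'}\otimes\det^d$ if $0\le\kappa'<p$, and is a full principal series otherwise.

Write $\kappa=2d+r_d+q(p-1)$. For nonsingular $d$, this layer contains $(d,+)$ exactly when $q\ge d$, and $(d,-)$ exactly when $q\ge d+1$. For singular $d$, it contains $(d,+)$ exactly when $q\ge d+1$, and $(d,-)$ exactly when $q=d$ or $q\ge d+2$.

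3. *The nonsingular case.* Put $D_j=d_j$ or $d_j+1$ according as the sign of $d_j$ is $+$ or $-$. The integers $\kappa_q=d_q+d_{q+1}$ form a progression of difference $p-1$, and
$$[\operatorname{Sym}^{\kappa_q}:\sigma]=\#\{j:q\ge j+D_j\}.$$
The first term of (7) at $\kappa_q$ is $\max(0,\min(i,2q-i))$. For $i\le3$, it follows that $\Delta_i$ is divisible by the polynomial $Q_1\cdots Q_i$, where
$$Q_j=(w-w_{\kappa_{j-1}})^{-\epsilon_j}\prod_{q=j}^{j+D_j-1}(w-w_{\kappa_q}).$$
Here $\epsilon_j=1$ if $j\ge2$ and $D_{j-1}>0$, and $\epsilon_j=0$ otherwise. The degree of this polynomial is $d_1+\dots+d_i$, plus $1$ if $d_i$ has sign $-$ and $d_{i+1}<p$. So step 1 applies.

Put $d=d_i$ and $D=D_i$. We evaluate at $w_{D-1}$. There $\Theta$ preserves the polynomials of degree less than $D$. It is invertible on them, being the tensor product of $\operatorname{Sym}^{D-1}$ with an intertwining operator of $GL_2(\mathbb F_p)$ in characteristic $0$.

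If the sign is $+$, the pivot is therefore $m_{ii}$. Direct expansion of (4) gives
$$m_{ii}=p^d\int\omega^{b-d+1}(g_{11})\,g_{11}^{-d-1}\det(g)^d\,d\nu(g)\approx p^D\alpha .$$

If the sign is $-$, the inverse of the pivot is the last diagonal entry of $\Theta^{-1}$. We have
$$\sum_{q=0}^{p-1}y(q)\iota(z^d)=p^{d+1}\iota'(z^d),$$
with an additional term $(p-1)\mathsf s\,\iota(1)$ if $d\equiv b\bmod p-1$. In that case $d\ge1$, and the additional term contributes a multiple of $p^d$ in degree $d$. So the pivot is $\approx p^D\beta^{-1}$.

Finally put $b'=r_d\pm1$, with the sign of $d$. Then $\kappa_{i+q}-(D-1)=D+b'+q(p-1)$. For $0\le q<D$, these integers are congruent modulo $p$ to $b'+1,\dots,b'+D$. One of them is divisible by $p$ exactly when $\epsilon_i=1$, and it then equals $p(\kappa_{i-1}-D+1)$. Hence
$$Q_i(w_{D-1})\approx p^D\prod_{\substack{1\le q\le D\\p\,\nmid\,q+b'}}(-q-b').$$
By induction on $i$, the constants $c$ are units and the pivots are as stated.

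4. *The singular case.* Put $d=d_i$ and $\kappa=2d+q(p-1)$. By (7), $\Delta_i$ vanishes for $q=1,\dots,d$ if the sign is $+$. It vanishes for $q=1,\dots,d-1$ and $q=d+1$ if the sign is $-$.

At $q=0$, formula (6) gives $\Delta_i=-p^d\Delta_{i-1}$, with $\Delta_0=1$. The one exception is $(0,-)$, where $\Delta_1(w_0)=p$ because $\iota(1)$ is the characteristic function of $p$ discs. As $w_{2d}-w_\kappa\approx pq$, step 1 gives the stated values. ∎

**1.6.7.** *Proof of 1.6.4.* Write $N_i=\lfloor d_i/p\rfloor$, and group the indices into *ranges* on which $N_i$ is constant. Let $\mathcal B=\mathcal O[\varpi[z],\varpi^pz_1]$, which has the basis $\varpi^d\phi_d$. It contains $\varpi z$ and $(1+\varpi)^z$.

With $c=g_{21}/g_{11}$ and $c'=g_{12}/g_{11}$, the integrand of (4) for $\phi_{Np+q}$ is
$$\chi(g_{11})[c']^q(1+\varpi)^{cz}(1+pcz)^{r-N}\Big(z_1(c')(1+pcz)+\frac{\det g}{g_{11}^2}\,z\Big)^N .$$
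After multiplication by $\varpi^N$ it lies in $\mathcal B$. Modulo $\varpi^{p-2}\mathcal B$, we may then replace $1+pcz$ by $1$, and the result has degree at most $N$ in $z_1$.

So the matrix $\Theta'_{ij}=\varpi^{N_j-d_i}\Theta_{ij}$, taken in the basis $\phi_{d_i}$, is integral, and modulo $\varpi^{p-2}$ it is upper triangular by ranges. By (2), its $N$-th diagonal block is congruent to the matrix $(n_{ij})$ for $\chi u^{-2N}$ and $\det^N\nu$, with the row of degree $Np+q$ multiplied by $(p/\varpi^{p-1})^NG_q/\varpi^q$. The twist by $\det^N$ changes neither $\alpha$ nor $\beta$, and changes $\varsigma$ only by a sign.

Since $p-2>1$, Lemma 1.6.6 now has two consequences. First, the pivots of $\Theta$ in the range $N$ are $\approx p^N$ times those of the lemma for $\chi u^{-2N}$. Second, the $j$-th leading principal minor of $\Theta'$ has order $\epsilon(j)\in\{0,1\}$. The value is $1$ exactly when $d_j$ has sign $-$ and $d_{j+1}$ lies in the same range.

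Write $\Theta=\mathsf L\mathsf D\mathsf R$ in the basis $\hat\phi_{d_i}$, with $\mathsf L$ lower unipotent, $\mathsf D$ diagonal and $\mathsf R$ upper unipotent. By Cramer's rule, for $i>j$,
$$\operatorname{ord}\mathsf L_{ij},\ \operatorname{ord}\mathsf R_{ji}\ \ge\ \tfrac12(d_i-d_j)-\epsilon(j),$$
except for $\mathsf L_{ij}$ with $N_i>N_j$. For the latter the bound is $\frac12(d_i-d_j)-(N_i-N_j)+p-2-\epsilon(j)$, which is positive.

All the bounds are therefore positive unless $\epsilon(j)=1$, $i=j+1$ and $d_{j+1}-d_j\le2$. We treat each such pair as a single $2\times2$ block of $\mathsf D$. The corresponding Schur complement in $\Theta'$ is invertible over $\mathcal O$, and its first entry has order $1$. So this block of $\mathsf D$ lies in $\varpi^oGL_2(\mathcal O)$, where
$$o=\tfrac12(d_j+d_{j+1})-N_j=o_{d_j+1}=o_{d_{j+1}}.$$
With this grouping, $\mathsf L$ and $\mathsf R$ reduce to the identity. Thus $\mathbf e\mathcal R$ is the reduction of the graph of $\mathsf D/a$.

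By (3), for nonsingular $d$ the weight $(d,+)$ belongs to a block of order $o_d$, and $(d,-)$ to a block of order $o_{d+1}$. For singular $d$, the two pivots have orders $o_d$ and $o_{d+1}$, in some order. The values in 1.6.6 satisfy
$$(-1)^d\big(t(d,-)-t(d,+)\big)\approx\gamma_d,\qquad(-1)^d\big(t(d,-)^{-1}-t(d,+)^{-1}\big)\approx\gamma_{d+1}^{-1}.$$
So in a singular degree the coefficient of $\alpha$ in $\mathsf D$ is $\approx\gamma_d$, and the coefficient of $\beta$ in $\mathsf D^{-1}$ is $\approx\gamma_{d+1}^{-1}$.

This proves (a). It also proves (b), unless a $2\times2$ block has order $\operatorname{ord}a$. In the situations (A) and (B), such a block joins $(d-1,-)$ to $(d+1,+)$ for a singular $d\in J$. Its reduction is an invertible map $(\mathsf x_1,\mathsf x_2)\mapsto(\mathsf y_1,\mathsf y_2)$ with two nonzero pivots. There are three possibilities.

* In case (A), the coordinates $\mathsf x_2,\mathsf y_1$ belong to $W$ and determine $\mathsf x_1,\mathsf y_2$, which belong to $Z$.
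* In case (B) with $d=D$, $\mathsf x_2$ belongs to $W$ and $\mathsf y_2$ to $Z$. On $\mathsf x_2=0$, the ratio $\mathsf y_1/\mathsf x_1$ is the first pivot.
* In case (B) with $d=D-1$, $\mathsf y_1$ belongs to $W$ and $\mathsf x_1$ to $Z$. On $\mathsf y_1=0$, the ratio $\mathsf y_2/\mathsf x_2$ is the second pivot.

In each case we obtain (b). ∎

### 1.7 The correspondence in the wild case

Let $\xi$ have conductor $p^2$, and let $\rho$ and $a$ be as in 1.4.1. Put $\chi_j=\chi\theta^{-j}$. Put also $\chi^\flat=\chi^nu^{n-1}$, which is the restriction of $\delta_1\varepsilon^{-1}\delta_2^{-1}$ to $\mathbb Z_p^\times$. We mark with $\flat$ the constants attached to $\chi^\flat$.

**1.7.1. Lemma.** *For every $D\ge0$,*
$$\prod_{j\bmod2m}\gamma_D(\chi_j)\approx(\gamma^\flat_{nD})^\ell,\qquad\sum_{j\bmod2m}o_D(\chi_j)=\ell\,o^\flat_{nD}.$$
*Moreover, some $b_D(\chi_j)$ vanishes if and only if $b^\flat_{nD}=0$, that is, if and only if $C[nD]$ is scalar.*

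*Proof.* As $j$ runs modulo $n$, the $b_D(\chi_j)$ are the integers $b'+i(p-1)/n$ with $0\le i<n$, for some $0\le b'<(p-1)/n$. Then $b^\flat_{nD}=nb'$. We have $\varpi^\flat\approx n\varpi$ and
$$n\big(q+b'+i(p-1)/n\big)\equiv(nq-i)+nb'\pmod p .$$
The integers $nq-i$ run through $1,\dots,nD$. This gives the first formula. The second follows, since $p\mid D$ if and only if $p\mid nD$. ∎

**1.7.2.** *The Galois side.* By 1.4.4 and (3), $0\le\operatorname{ord}a\le o^\flat_{n(r+1)p}$. We claim the following.

* If $o^\flat_{nd}<\operatorname{ord}a<o^\flat_{n(d+1)}$, then $\bar\rho\in C[nd+1]\cup\dots\cup C[nd+n-1]$.
* If $\operatorname{ord}a=o^\flat_{nD}$, then $\bar\rho\in C[nD]$. If this line is not scalar, $\bar\rho$ is its point $\overline{a/\gamma^\flat_{nD}}$.

For reducible $\rho$ this is 1.4.4. Otherwise, 1.4.5(a) embeds the space $\iota\mathcal A$ of $\chi^\flat$ in $\Pi(\rho)$, with $\operatorname{diag}(p,1)\iota\phi=a\,\iota'\phi$. Scale the embedding so that the reductions $v_i$ of the $\iota\hat\phi_i$ exist and are not all zero. They are pro-$p$ Iwahori invariant, with the characters of 1.4.6.

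Every element of $\mathcal R(a)$ gives a relation between the $v_i$, by sending $\iota\hat\phi_i$ to $v_i$ and $\iota'\hat\phi_i$ to $\operatorname{diag}(p,1)v_i$. By 1.6.4(a), $v_i\ne0$ implies $o_i^\flat\le\operatorname{ord}a\le o^\flat_{i+1}$. If $i$ is not singular, then $U^+v_i=0$ when the first inequality is strict, and $U^-v_i=0$ when the second is.

The degrees $nD-1$ and $nD$ are never singular, because $n$ divides both $b^\flat_{nD}$ and $p-1$. So 1.4.6 gives both inclusions. If $\operatorname{ord}a=o^\flat_{nD}$ and $b^\flat_{nD}\ne0$, then 1.6.4(b) gives
$$U^+v_{nD}=z\,v_{nD},\qquad U^-v_{nD-1}=z^{-1}v_{nD-1},\qquad z=\overline{a/\gamma^\flat_{nD}}.$$
One of these two vectors is nonzero, and 1.4.6 finishes the proof of the claim.

**1.7.3.** *The lattice.* Assume now that $\bar\rho$ lies on no relevant scalar component. We have $\lambda=\mathsf ga^\ell$. By 1.7.1 and 1.7.2, we can write $\lambda=\prod_{j\bmod2m}a_j$ in such a way that the pairs $(\chi_j,a_j)$ are all in case (A), or all in case (B), with one and the same $J$. The two cases correspond to the two cases of 1.7.2.

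Define multiples $F'_j$ of the $F_j$ by $F'_0=F_0$ and $F'_{j+1}/F_{j+1}=a_jF'_j/F_j$. Then $F'_{j+2m}=t^mF'_j$. So the representation $\mathcal G_j$ compactly induced from the $\tau^j(\widetilde I)$-module $F'_j(\mathcal A^\circ)$ depends only on $j\bmod2m$.

Identify $K_j$ with $SL_2(\mathbb Z_p)$ through $\tau^j$. Then $F_j$ and $F_{j+1}$ become the maps $\iota$ and $\iota'$ for $\chi_j$. Let $\Gamma_j$ be the lattice of integral points of the graph of $\Theta/a_j$. Taking the difference of its two coordinates gives
$$\partial:\bigoplus_{j\bmod2m}\operatorname{ind}_{\mu_nK_j}^{\widetilde G}\Gamma_j\longrightarrow\bigoplus_{j\bmod2m}\mathcal G_j .$$
After inverting $p$ we can eliminate $\mathcal G_1,\dots,\mathcal G_{2m-1}$, and 1.1.4 identifies the cokernel with $V(\xi)$.

We show that $\bar\partial$ is injective. The reduction of $\mathcal G_j$ is a sum of terms $\mathcal G_{j,i}$, one for each degree $i$. Each term with $i\notin J$ is induced from a summand of exactly one of the spaces $W$ of 1.6.4.

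First cancel the summands of the $W$ which lie in $\mathcal R$ by 1.6.4(a). Since $\theta\ne1$, no degree is singular for two consecutive values of $j$, so this removes all the spaces $Z$. By 1.6.4(b), the remaining summands of the $W$ can then be cancelled too. Thus $\bar\partial$ has the same kernel and cokernel as the sum, over $i\in J$, of the maps
$$\partial_i:\bigoplus_j\operatorname{ind}_{\mu_nK_j}^{\widetilde G}\mathcal R_i(\chi_j)\longrightarrow\bigoplus_j\mathcal G_{j,i}.$$

No nonzero element of $\mathcal R_i$ is supported on a single edge. Indeed, a nonzero vector of $A_i$ or $B_i$ with such support generates the whole principal series. Moreover $\varsigma$ preserves its edge, while $\alpha$ and $\beta$ spread it over the $p$ other edges.

Now take a nonzero element of the source of $\partial_i$, and look at the extremal vertices of the convex hull of its support. At one vertex, different values of $j$ contribute to different summands of the target. So the image is nonzero on at least two edges. Hence $\partial_i$ is injective, and its cokernel $\pi_i$ is nonzero for $0\le i<(r+1)p$.

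It follows that $\operatorname{coker}\partial$ is torsion-free. It is therefore a finitely generated $\mathcal O[\widetilde G]$-submodule spanning $V(\xi)$, with nonzero reduction $\bigoplus_{i\in J}\pi_i$.

**1.7.4.** *The constituents.* The representation $\pi_i$ is generated by the images $v_j$ of the $F'_j(\hat\phi_i)$. The vector $v_j$ is fixed by $\tau^j(I^{(1)})$, the group $h(\mathbb Z_p^\times)$ acts on it by $\omega^{b-2i}$, and $v_{j+2m}=t^mv_j$. Put
$$x_j=\sum_{q\bmod p}x(p^jq),\qquad y_j=\sum_{q\bmod p}y(p^{-j}q),\qquad s_j=\tau^j(s).$$
We call $j$ singular if $i$ is singular for $\chi_j$.

1. *Case* (A). Move $v_j$ to an $I^{(1)}$-invariant vector $u_j$ by a word in $s$ and $s'$. Let $T_j$ be $T$ for even $j$ and $T'$ for odd $j$.

If $j$ is not singular, the relations are $x_jv_{j+1}=y_jv_j=0$, which means that $T_j$ kills $u_j$ and $u_{j+1}$. If $j$ is singular, the relations show that $T_j$ preserves the span of $u_j$ and $u_{j+1}$. The other operator kills this span, since $j\pm1$ are not singular.

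So the $u_j$ span a finite-dimensional $\mathcal H$-module $M$ on which $U=0$, and $\pi_d$ is a quotient of $\mathsf P(M)$. Its constituents lie in the supersingular block of $\omega^{m(b-2d)}$. By 1.7.2 and (1), this block is $c_\zeta(\bar\rho)$.

2. *Case* (B). Put $c_j=\overline{\gamma_D(\chi_j)/a_j}$ and $\lambda_D=\prod_jc_j^{-1}$. Let $\xi_D$ correspond to $(\omega^{b-2D},\lambda_D)$. By 1.7.1, $\xi_D(p)$ is the reduction of $(a/\gamma^\flat_{nD})^\ell$. So 1.7.2 says that
$$\bar\rho=\varphi_{\xi_D\omega^m}.$$

In $\pi_D$ the relations are $v_j=(c_jx_j+c'_js_j)v_{j+1}$, with $c_j'=0$ unless $j$ is singular. If $j$ is singular, then $j+1$ is not, and
$$x_{j-1}s_jv_{j+1}=s_jy_{j+1}v_{j+1}=c_{j+1}s_jy_{j+1}x_{j+1}v_{j+2}=0.$$
Therefore, for every nonsingular $j$,
$$\lambda_Dv_j=x_jx_{j+1}\cdots x_{j+2m-1}t^mv_j .$$
Take $v=v_0$ if $0$ is not singular, and $v=x_0v_1$ otherwise. Then $v$ generates $\pi_D$ and $U^mv=\lambda_Dv$. Thus $\pi_D$ is a quotient of the irreducible representation $V(\xi_D)$.

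In $\pi_{D-1}$ the relations are $v_{j+1}=(c_j^{-1}y_j+c''_js_j)v_j$. The vectors $v'_j=sv_{1-j}$ satisfy relations of the preceding shape, with the $c_j$ inverted. They have character $\omega^{2D-2-b}$, and $v'_{j+2m}=\mathsf g^2t^mv'_j$. The same argument gives a generator with eigenvalue $\mathsf g^2/\lambda_D$. Thus $\pi_{D-1}$ is a quotient of $V(\xi_D^*)$.

By 1.3.4, both $V(\xi_D)$ and $V(\xi_D^*)$ lie in the block $c_\zeta(\bar\rho)$.

In both cases the reduction has finite length and admissible constituents, so the completion is admissible. This completes the proof of 1.4.2. ∎
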